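\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,float,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main-thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{connot}{Notation and Conventions}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Uu}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Tb}{\mathcal T^{\mathsf b}}
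\newcommand{\Tc}{\mathcal T^{\mathsf c}}
\newcommand{\Tsb}{\mathcal T^{\mathsf{sb}}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RHom}{\mathbb R\mathsf{Hom}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\broad}{\mathsf{broad}_{\Sigma}}
\newcommand{\gd}{\operatorname{\mathsf{gl.dim}}}
\newcommand{\cell}[1]{\overline{\langle #1\rangle}}

\begin{document}

\title{Approximable triangulated categories via silting theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise approximability, in the sense of Neeman, without reference to approximation data. A triangulated category with a compact generator $G$ is approximable if and only if the thick closure of the coproducts of copies of $G$ admits a bounded co-t-structure. This happens precisely when that subcategory is generated in the same way by a large silting object, and precisely when it coincides with a subcategory defined by far-away orthogonality. The same statements hold for weak approximability and the strongly bounded objects. We also determine when the bounded objects admit a bounded t-structure. The resulting class contains every category of finite global dimension with a compact generator, and we construct a differential graded algebra whose derived category has finite global dimension but is not weakly approximable. Finally, we give an application to recollements.
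\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and Main Results}

Homological algebra over a ring starts from projective resolutions. In a compactly generated triangulated category there are two established substitutes for them. The first is a compact silting object, which behaves like the free module of rank one. It exists for rings and for connective differential graded (dg) algebras, but it already fails to exist for an elliptic curve. The second is Neeman's (weak) approximability \cite{neeman_approx}. Here one chooses a compact generator, a t-structure and an integer, and asks that the top cohomology of each bounded above object be covered using a bounded range of shifts of the generator. This covers the derived categories of algebraic geometry, and it underlies theorems on representability \cite{neeman_approx}, on bounded t-structures \cite{neeman_bounded} and on enhancements \cite{CNS}.

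Kostas, Psaroudakis and Vit\'oria \cite{KPV} proposed a third approach, in which nothing is chosen. Starting from the compact objects $\Tc$, they use \textit{far-away orthogonality} to define the subcategories $\T^-$, $\Tb$, $\T^+_p$ and $\Tb_p$ of bounded above, bounded, bounded below projective and bounded projective objects. Homological properties then become equalities between subcategories. For instance, $\T$ has finite global dimension if $\Tb=\Tb_p$. The following links between the three approaches are known.
\begin{itemize}[leftmargin=6mm]
\item A category with a compact silting object is approximable \cite{neeman_approx}. Bondarko and Vostokov \cite{BV} prove weak approximability when a compact generator has no self-extensions above degree one, and they relate this to weakened weight structures (for which see also \cite{NP}).
\item In a weakly approximable category, the two available meanings of \textit{bounded} agree, see \cite[Corollary 3.10]{BNP} and \cite[Remark 3.15]{KPV}.
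\item If $\T$ has a bounded compact silting object, then $\Tb$ has a bounded t-structure, $\Tb_p$ has a bounded co-t-structure and $\Tb_p=\broad(\Tc)$ \cite[Theorem 3.13]{KPV}. Here $\broad(\Tc)=\thick(\Add(G))$ for a compact generator $G$.
\end{itemize}
Each of these is an implication in one direction. We prove that, once non-compact silting objects are allowed, the three approaches describe the same class of categories.

\begin{main-thm}[Theorem \ref{main}]
For a triangulated category $\T$ with coproducts and a compact generator, the following are equivalent.
\begin{enumerate}
\item $\T$ is approximable.
\item $\broad(\Tc)=\T^+_p\cap\T^-$.
\item There is a silting object $M$ in $\T$ with $\broad(M)=\broad(\Tc)$.
\item $\broad(\Tc)$ admits a bounded co-t-structure.
\end{enumerate}
Weak approximability is characterised by the same conditions, with the subcategory $\Tsb$ of strongly bounded objects in the place of $\broad(\Tc)$.
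\end{main-thm}

No enhancement or finiteness assumption is needed. By (ii), approximability is a single equality of intrinsic subcategories, of the same kind as the properties studied in \cite{KPV}. By (iii), the approximations in Neeman's definition can always be taken to be coproducts of copies of one silting object, so that they assemble into a projective resolution. By (iv), the property depends only on the abstract triangulated category $\broad(\Tc)$, and the co-t-structure is not required to be compatible with anything.

The theorem is part of a larger picture. If $\Tc\subseteq\T^-$, there is a chain of thick subcategories
\begin{equation}\label{chain}
\Tc\ \subseteq\ \broad(\Tc)\ \subseteq\ \Tsb\ \subseteq\ \Tb_p\cap\T^-\ \subseteq\ \T^+_p\cap\T^-,
\end{equation}
and we decide for each of its terms when it has a bounded co-t-structure. The first row of the following table is classical \cite{AI,MSSS}.

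\begin{table}[H]
\caption{Bounded co-t-structures, assuming $\Tc\subseteq\T^-$}\label{table}
\centering
\begin{tabular}{ccc}
\hline Subcategory & It has a bounded co-t-structure if and only if & Reference\\ \hline
$\Tc$ & $\T$ has a compact silting object & \\
$\broad(\Tc)$ & $\T$ is approximable & Theorem \ref{main}\\
$\Tsb$ & $\T$ is weakly approximable & Theorem \ref{main}\\
$\Tb_p\cap\T^-$ & $\Tb$ has a bounded t-structure & Theorem \ref{qc}\\
$\T^+_p\cap\T^-$ & (always) & Theorem \ref{existence}
\end{tabular}
\end{table}

Each condition implies the next, and none of the implications can be reversed. The delicate case is the third row against the fourth. A category of finite global dimension always satisfies the fourth condition. Nevertheless we construct, over any field, a dg algebra whose derived category has finite global dimension and is not weakly approximable (Theorem \ref{counterexample}). So the intrinsic theory goes beyond Neeman's even for categories of finite global dimension with a compact generator.

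The proof of the main theorem has two halves. First we show that $\T^+_p\cap\T^-$ is always generated by a silting object. The construction of this object is close to the correspondence between silting objects and TTF triples in \cite[Theorem 3.9]{AMV}. Then we prove a rigidity statement: no smaller subcategory containing $\Tc$ and having enough coproducts can carry a bounded co-t-structure (Theorem \ref{rigidity}). Our results are structural, and they do not settle any of the classical homological conjectures behind the properties introduced in \cite{KPV}. We also do not treat categories without a single compact generator.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{prelim} recalls the distinguished subcategories, silting objects and approximability. Section \ref{adapted} contains the existence and rigidity theorems. In Section \ref{characterisations} we prove the main theorem and characterise the existence of a bounded t-structure on $\Tb$. Section \ref{examples} is devoted to examples separating the rows of Table \ref{table}. In Section \ref{recollements} we glue finite global dimension along recollements without assuming weak approximability.

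\begin{connot}
Subcategories are full and closed under isomorphisms. Throughout, $\T$ is a triangulated category with coproducts and a compact generator $G$. Thus $\T$ has products, and its subcategory of compact objects is $\Tc=\thick(G)$. We write $\X\ast\Y$ for the class of middle terms of triangles with first term in $\X$ and third term in $\Y$, and $\Add(X)$ for the summands of coproducts of copies of $X$. For a set $I$ of integers, $X^{\perp_I}$ consists of the objects $Y$ with $\Hom(X,Y[i])=0$ for all $i\in I$, and $\perp$ means $\perp_0$. We put $H^i(X)\coloneqq\Hom(G,X[i])$ and
\[
\V_n\coloneqq\{X\colon H^i(X)=0\text{ for }i>n\},\qquad \W_n\coloneqq\{X\colon H^i(X)=0\text{ for }i<n\}.
\]
Both subcategories are closed under extensions, summands, products and coproducts.
\end{connot}

\section{Far-Away Orthogonality, Silting and Approximability}\label{prelim}

In this section we fix the three languages to be compared and state the results that we quote.

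\subsection{Distinguished subcategories}
We follow \cite[Sections 2 and 3]{KPV}. For a class $\X$, the subcategory $\X^{\perp_\gg}$ consists of the objects $Y$ such that, for each $X$ in $\X$, we have $\Hom(X,Y[n])=0$ for all sufficiently large $n$. The subcategory ${}^{\perp_\gg}\X$ consists of the objects $Y$ such that, for each $X$ in $\X$, we have $\Hom(Y,X[n])=0$ for all sufficiently large $n$. The symbol $\perp_\ll$ is used in the same way for sufficiently negative $n$. One sets
\[
\begin{aligned}
\T^-&\coloneqq(\Tc)^{\perp_\gg}=\textstyle\bigcup_n\V_n, & \T^+&\coloneqq(\Tc)^{\perp_\ll}=\textstyle\bigcup_n\W_n, & \Tb&\coloneqq\T^-\cap\T^+,\\
\T^-_p&\coloneqq{}^{\perp_\ll}(\Tb), & \T^+_p&\coloneqq{}^{\perp_\gg}(\Tb), & \Tb_p&\coloneqq\T^-_p\cap\T^+_p.
\end{aligned}
\]
These six subcategories are \textbf{$\Sigma$-broad}: they are thick, and they contain $X^{(I)}$ whenever they contain $X$. The smallest $\Sigma$-broad subcategory containing an object $X$ is $\broad(X)=\thick(\Add(X))$, and the smallest one containing $\Tc$ is $\broad(\Tc)=\broad(G)$.

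The category $\T$ has \textbf{finite global dimension}, written $\gd\T<\infty$, if $\Tb=\Tb_p$ \cite[Definition 4.2]{KPV}. Let $G^*$ be the Brown--Comenetz dual of $G$, which represents $\Hom_{\mathbb Z}(H^0(-),\mathbb Q/\mathbb Z)$. If $\Tc\subseteq\Tb$, then $G^*$ is bounded, and testing against it gives $\Tb_p\subseteq\Tb$. Since $\Tc\subseteq\Tb_p$ always holds, we obtain
\begin{equation}\label{gldim}
\gd\T<\infty\quad\Longleftrightarrow\quad\Tc\subseteq\Tb\subseteq\Tb_p.
\end{equation}

Far-away orthogonality provides bounds that depend on the objects involved. The following familiar observation makes them uniform.

\begin{lem}\label{uniform}
Let $\Ss_1\subseteq\Ss_2\subseteq\cdots$ be subcategories closed under summands, and let $\B$ be a subcategory closed under coproducts or under products. If $\B\subseteq\bigcup_n\Ss_n$, then $\B\subseteq\Ss_n$ for some $n$.
\end{lem}
\begin{proof}
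Otherwise choose, for each $n$, an object $X_n$ of $\B$ outside $\Ss_n$. The coproduct, respectively the product, of the $X_n$ lies in $\B$ and in no $\Ss_n$.
\end{proof}

\subsection{Approximability}
For an object $X$ and an interval $I$ of integers, $\cell X^I$ is the smallest subcategory that contains $X[-i]$ for $i\in I$ and is closed under coproducts, extensions and summands. Inside it, $\cell X^I_n$ consists of the summands of $n$-fold extensions of coproducts of the objects $X[-i]$, $i\in I$. This is also closed under coproducts, because a coproduct of triangles is a triangle. We have
\begin{equation}\label{unions}
\broad(\Tc)=\bigcup_{n\geq1}\cell G^{[-n,n]}_n\quad\subseteq\quad\Tsb\coloneqq\bigcup_{n\geq1}\cell G^{[-n,n]}.
\end{equation}
The objects of $\Tsb$ are called \textbf{strongly bounded}, see \cite{CNS,CCZ}. This subcategory is $\Sigma$-broad. It does not depend on $G$, since any two compact generators lie in each other's thick closure. By construction,
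\begin{equation}\label{gap}
\Hom\big(\cell G^I,Y\big)=0\quad\text{whenever }H^i(Y)=0\text{ for all }i\in I.
\end{equation}
In particular $\Tsb\subseteq\Tb_p$. If $G$ lies in $\V_a$, then $\cell G^{(-\infty,n]}\subseteq\V_{n+a}$. This gives the chain (\ref{chain}).

\begin{defn}[\cite{neeman_approx}]\label{approximable}
The category $\T$ is \textbf{weakly approximable} if there are a compact generator $G$, a t-structure $\tau$ with aisle $\T_\tau^{\leq0}$ and an integer $A>0$ such that
\begin{enumerate}
\item $G[A]$ lies in $\T_\tau^{\leq0}$ and $\Hom(G[-A],\T_\tau^{\leq0})=0$;
\item each $F$ in $\T_\tau^{\leq0}$ fits in a triangle $E\to F\to D\to E[1]$ with $E$ in $\cell G^{[-A,A]}$ and $D$ in $\T_\tau^{\leq-1}$.
\end{enumerate}
It is \textbf{approximable} if $E$ can always be chosen in $\cell G^{[-A,A]}_A$.
\end{defn}

\subsection{Torsion pairs and silting objects}
A \textbf{torsion pair} is a pair $(\Uu,\V)$ with $\V=\Uu^\perp$, $\Uu={}^\perp\V$ and such that every object lies in $\Uu\ast\V$. It is a \textbf{t-structure} if $\Uu[1]\subseteq\Uu$, and a \textbf{co-t-structure} if $\Uu[-1]\subseteq\Uu$. For a co-t-structure in a triangulated category $\K$ we write $\K^{\geq m}\coloneqq\Uu[-m]$ and $\K^{\leq n}\coloneqq\V[-n-1]$. Its \textbf{co-heart} is $\K^{\geq0}\cap\K^{\leq0}$, and it is \textbf{bounded} if every object lies in some $\K^{\geq m}\cap\K^{\leq n}$. We use three existence theorems.
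\begin{enumerate}
\item[(E1)] For a set $\Ss$ of compact objects, $({}^\perp(\Ss^\perp),\Ss^\perp)$ is a torsion pair in $\T$ (\cite[Theorem 4.3]{AI}, see also \cite{pauksztello}).
\item[(E2)] For any object $X$, the pair $(\cell X^{(-\infty,0]},X^{\perp_{\leq0}})$ is a t-structure in $\T$ (\cite[Theorem 2.3]{neeman_t}, and \cite[Theorem A.1]{AJS} for compact $X$).
\item[(E3)] If $\mathcal D$ is an additive subcategory of $\T$, closed under summands, with $\Hom(\mathcal D,\mathcal D[i])=0$ for $i>0$, then $\thick(\mathcal D)$ has a bounded co-t-structure with co-heart $\mathcal D$ (\cite{bondarko,MSSS}).
\end{enumerate}
The next two lemmas are standard, and we include their short proofs.

\begin{lem}\label{tower}
For a co-t-structure in $\K$ with co-heart $\Cc$ and integers $m\leq n$, we have
\[
\K^{\geq m}\cap\K^{\leq n}\subseteq\Cc[-n]\ast\cdots\ast\Cc[-m].
\]
In particular, if the co-t-structure is bounded, then $\K=\thick(\Cc)$.
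\end{lem}
\begin{proof}
We use induction on $n-m$, the case $n=m$ being the definition. For $X$ on the left-hand side, take a triangle $U\to X\to X'\to U[1]$ with $U$ in $\K^{\geq n}$ and $X'$ in $\K^{\leq n-1}$. Then $U$ lies in $\K^{\leq n}$, hence in $\Cc[-n]$, and $X'$ lies in $\K^{\geq m}$.
\end{proof}

An object $M$ of $\T$ is \textbf{silting} if $(M^{\perp_{>0}},M^{\perp_{\leq0}})$ is a t-structure \cite{NSZ,PV}. We write $\A_M\coloneqq M^{\perp_{>0}}$ for its aisle and $\Hh_M\coloneqq M^{\perp_{\neq0}}$ for its heart. Being the left orthogonal of $M^{\perp_{\leq0}}$, the aisle contains $M$ and is closed under coproducts. Moreover $M^{\perp_{\mathbb Z}}=0$.

\begin{lem}\label{silting}
Let $M$ be a silting object and $X$ an object of $\T$. The following hold.
\begin{enumerate}
\item If $X$ lies in $\A_M$, there is a triangle $M^{(I)}\to X\to X'\to M^{(I)}[1]$ with $X'$ in $\A_M[1]$.
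\item $X$ lies in $\broad(M)$ if and only if $X$ lies in $M^{\perp_\gg}$ and $\Hom(X,\A_M[n])=0$ for some $n$.
\item If $X$ lies in ${}^{\perp_\gg}\Hh_M$, then $\Hom(X,\A_M[n])=0$ for some $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take $I=\Hom(M,X)$ and the canonical morphism. Its cone $X'$ lies in $\A_M$, and $\Hom(M,X')=0$ because $\Hom(M,M^{(I)}[1])=0$.

(ii) The two conditions define a thick subcategory containing $\Add(M)$. Conversely, suppose that $X$ satisfies them. Repeated use of (i) and of the octahedral axiom gives a triangle $E\to X\to X'\to E[1]$ with $E$ in $\broad(M)$ and $X'$ in $\A_M[n]$. Its second morphism vanishes, so $X$ is a summand of $E$.

(iii) The heart is closed under products. By Lemma \ref{uniform} there is $N$ with $\Hom(X,\Hh_M[j])=0$ for all $j\geq N$. Let $Y$ be in $\A_M[N+1]$, and let $Y\to Y_m$ be its truncation to $(\A_M[m])^\perp$. Each $Y_m$ is a finite extension of objects in $\Hh_M[j]$ with $j\geq N+1$, so $\Hom(X,Y_m)=0=\Hom(X,Y_m[-1])$. The map $\Hom(M,Y[i])\to\Hom(M,Y_m[i])$ is bijective for $m>-i$. As $M^{\perp_{\mathbb Z}}=0$, it follows that $Y$ is the homotopy limit of the $Y_m$. The triangle $Y\to\prod Y_m\to\prod Y_m\to Y[1]$ now gives $\Hom(X,Y)=0$.
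\end{proof}

\section{Adapted Silting Objects}\label{adapted}

We show that the last term of the chain (\ref{chain}) is always generated by a silting object, and that it is singled out by having a bounded co-t-structure.

\subsection{Existence}
We are interested in the silting objects that detect the intrinsic notion of being bounded above.

\begin{defn}
A silting object $M$ of $\T$ is \textbf{adapted} if $M^{\perp_\gg}=\T^-$.
\end{defn}

\begin{thm}\label{existence}
Assume that $\Tc\subseteq\T^-$. The following hold.
\begin{enumerate}
\item There is a silting object $M_G$ with aisle $\V_0$ such that $G$ lies in $\thick(M_G)$. In particular, $M_G$ is adapted.
\item Every adapted silting object $M$ satisfies $\broad(M)=\T^+_p\cap\T^-$.
\item The category $\T^+_p\cap\T^-$ has a bounded co-t-structure with co-heart $\Add(M_G)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Apply (E1) to $\{G[-i]\colon i\geq0\}$. We obtain a co-t-structure $(\Uu,\V_{-1})$ in $\T$ with co-heart $\Cc=\Uu\cap\V_0$. The object $G$ lies in $\Uu$ and, by assumption, in $\V_a$ for some $a\geq0$. By Lemma \ref{tower} there are objects $C_0,\dots,C_a$ of $\Cc$ such that $G$ lies in $C_a[-a]\ast\cdots\ast C_0$. Put $M_G\coloneqq C_0\oplus\cdots\oplus C_a$. Then $G$ lies in $\thick(M_G)$, and hence $M_G^{\perp_{\mathbb Z}}=0$.

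Since $M_G$ lies in $\Uu$, we have $\V_0\subseteq M_G^{\perp_{>0}}$. If $X$ lies in $M_G^{\perp_{>0}}$, then $\Hom(C_j[-j],X[i])=0$ for all $i>0$ and all $j$, so $X$ lies in $\V_0$. Thus $M_G^{\perp_{>0}}=\V_0$.

Consider the t-structure generated by $M_G$ as in (E2). Its aisle is contained in $\V_0$, because $M_G$ lies in $\V_0$. For $X$ in $\V_0$, the third term of the truncation triangle of $X$ therefore lies in $\V_0\cap M_G^{\perp_{\leq0}}=M_G^{\perp_{\mathbb Z}}=0$. So the aisle equals $\V_0$, and $M_G$ is silting.

(ii) Let $M$ be adapted. It lies in $\A_M\subseteq\T^-$. It also lies in $\T^+_p$, because $\Tb\subseteq M^{\perp_\gg}$. Hence $\broad(M)\subseteq\T^+_p\cap\T^-$.

Since $G$ lies in $\thick(M_G)$, the heart $\Hh_{M_G}$ is contained in $\Tb$. So Lemma \ref{silting}(iii) and (ii) give $\T^+_p\cap\T^-\subseteq\broad(M_G)$. Finally, $M_G$ lies in $\T^-=M^{\perp_\gg}$, and it lies in ${}^{\perp_\gg}\Hh_M$ because $\Hh_M\subseteq\T^-=M_G^{\perp_\gg}$. The same lemma shows that $M_G$ lies in $\broad(M)$.

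(iii) This follows from (ii) and (E3).
\end{proof}

\subsection{Rigidity}
The subcategories in (\ref{unions}) are not closed under coproducts, but they are exhausted by subcategories that are. This is the property we need.

\begin{defn}
A thick subcategory of $\T$ is \textbf{$\sigma$-broad} if it is the union of a sequence $\B_1\subseteq\B_2\subseteq\cdots$ of subcategories, each closed under coproducts and summands.
\end{defn}

\begin{thm}\label{rigidity}
Let $\Ss$ be a $\sigma$-broad subcategory with $\Tc\subseteq\Ss\subseteq\T^+_p$. If $\Ss$ admits a bounded co-t-structure, then $\Ss=\T^+_p\cap\T^-$.
\end{thm}
\begin{proof}
Boundedness of the co-t-structure gives $\Hom(G,X[n])=0$ for $X$ in $\Ss$ and $n\gg0$. Hence $\Tc\subseteq\Ss\subseteq\T^-$, and Theorem \ref{existence} applies. Write $M\coloneqq M_G$, so that $\Ss\subseteq\broad(M)$. Since $\Ss$ is $\Sigma$-broad, it is enough to prove that $M$ lies in $\Ss$. We will exhibit $M$ as a summand of a homotopy colimit of objects of $\Ss$, and then use the co-t-structure to shorten these objects to a fixed length.

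\smallskip
\emph{Step 1: shrinking the co-heart.} Write $\Ss=\bigcup_n\B_n$ as in the definition, and let $\Cc$ be the given co-heart. By Lemma \ref{tower} we have $\Ss=\bigcup_n\thick(\Cc\cap\B_n)$. As $\Add(G)\subseteq\Ss$, Lemma \ref{uniform} provides an $n$ with $\Add(G)\subseteq\thick(\Cc\cap\B_n)$. Put
\[
\B\coloneqq\B_n,\qquad\mathcal D\coloneqq\Cc\cap\B,\qquad\K\coloneqq\thick(\mathcal D),
\]
and equip $\K$ with the bounded co-t-structure of (E3), whose co-heart is $\mathcal D$.

Choose $c\geq0$ with $G$ in $\K^{\geq-c}$. Since $\K^{\geq-c}$ is a left orthogonal in $\K$ and $\Add(G)\subseteq\K$, we get $\Add(G)\subseteq\K^{\geq-c}$. Every object $X$ of $\B$ lies in $\broad(M)$ and so satisfies $\Hom(X,M[i])=0$ for $i\gg0$. By Lemma \ref{uniform} there is $d\geq0$ with $\Hom(\B,M[i])=0$ for all $i\geq d$. Lemma \ref{tower} then gives
\begin{equation}\label{vanish}
\Hom(\K^{\geq d},M)=0.
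\end{equation}

\smallskip
\emph{Step 2: a cellular tower.} Choose $f_0\colon X_0=G^{(I)}\to M$ with $H^0(f_0)$ surjective. Inductively define triangles
\[
P_j\longrightarrow X_j\longrightarrow X_{j+1}\longrightarrow P_j[1],\qquad P_j\coloneqq\bigoplus_{i>0}G^{(H^i(X_j))}[-i],
\]
where the first morphism is the canonical one. If $X_j$ lies in $\K^{\geq-c}\subseteq\T^-$, only finitely many $i$ contribute to $P_j$ (we omit the summands indexed by zero elements). Then $P_j[1]$, and with it $X_{j+1}$, lies in $\K^{\geq-c}$. So all $X_j$ lie in $\K^{\geq-c}$.

Since $M$ lies in $\V_0$, we have $\Hom(P_j,M)=0$. Hence $f_0$ extends to a compatible family $f_j\colon X_j\to M$. The transition morphisms vanish on $H^i$ for $i>0$ and $G$ is compact, so the homotopy colimit $X$ of the $X_j$ lies in $\V_0$.

\smallskip
\emph{Step 3: shortening the tower.} Choose triangles
\[
U_j\longrightarrow X_j\longrightarrow V_j\longrightarrow U_j[1]
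\]
with $U_j$ in $\K^{\geq d+1}$ and $V_j$ in $\K^{\leq d}$. Then $V_j$ also lies in $\K^{\geq-c}$. By Lemma \ref{tower}, every $V_j$ lies in $\B[-d]\ast\cdots\ast\B[c]$. This class is closed under coproducts and contained in $\Ss$, so $\bigoplus_jV_j$ lies in $\Ss$.

As $\Hom(U_j,V_{j+1})=0$, there are morphisms $V_j\to V_{j+1}$ compatible with the morphisms $X_j\to X_{j+1}$. The homotopy colimit $V$ of the $V_j$ is the cone of an endomorphism of $\bigoplus_jV_j$, so it lies in $\Ss$. We also obtain a morphism $u\colon X\to V$ compatible with the morphisms $X_j\to V_j$.

By (\ref{vanish}) we have $\Hom(U_j,M)=0=\Hom(U_j[1],M)$. Therefore $f_j$ factors through a unique morphism $g_j\colon V_j\to M$. By uniqueness the $g_j$ are compatible, and they extend to a morphism $g\colon V\to M$.

\smallskip
\emph{Step 4: splitting.} The composite $gu\colon X\to M$ restricts to $f_0$ on $X_0$, so it is surjective on $H^0$. Since $X$ and $M$ lie in $\V_0$, its cone lies in $\V_{-1}$. Now $\Hom(M,\V_{-1})=0$, so $gu$ is a split epimorphism. Hence so is $g$, and $M$ is a summand of $V$. Thus $M$ lies in $\Ss$.
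\end{proof}

\section{Intrinsic Characterisations}\label{characterisations}

We now go through the terms of the chain (\ref{chain}) and identify what it means for each of them to be equal to the last one.

\subsection{Approximability and weak approximability}

\begin{thm}\label{main}
Let $\Ss$ be $\broad(\Tc)$ \textnormal{(}respectively, $\Tsb$\textnormal{)}. The following are equivalent.
\begin{enumerate}
\item $\T$ is approximable \textnormal{(}respectively, weakly approximable\textnormal{)}.
\item $\Ss=\T^+_p\cap\T^-$.
\item There is a silting object $M$ in $\T$ with $\Ss=\broad(M)$.
\item $\Ss$ admits a bounded co-t-structure.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Let $(G,\tau,A)$ be as in Definition \ref{approximable}, and use this $G$ to define $H^i$ and $\V_n$. The first axiom gives $\T_\tau^{\leq0}\subseteq\V_{A-1}$ and shows that $G$ lies in $\T^-$.

We claim that $\V_0\subseteq\T_\tau^{\leq A}$. This is essentially \cite[Corollary 3.10]{BNP}, and we recall the argument. Suppose that $H^i(X)=0$ for $|i|\leq A$, and let $E\to F$ approximate the truncation $F$ of $X$ to $\T_\tau^{\leq0}$. The composite $E\to F\to X$ induces an epimorphism on the cohomology $H^0_\tau$, and it vanishes by (\ref{gap}). So $H^0_\tau(X)=0$. Consequently, an object $X$ of $\V_0$ has $H^n_\tau(X)=0$ for $n>A$. Its truncation to $\T_\tau^{\geq A+1}$ then lies in $\T_\tau^{\geq m}$ for every $m$. This truncation receives no nonzero morphism from any shift of $G$, so it is zero. This proves the claim.

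In particular $M_G$ lies in $\T_\tau^{\leq A}$. Applying the second axiom $2A$ times, together with the octahedral axiom, we obtain a triangle
\[
E\longrightarrow M_G\longrightarrow D\longrightarrow E[1]
\]
with $E$ in $\Ss$ and $D$ in $\T_\tau^{\leq-A}\subseteq\V_{-1}$. The second morphism vanishes, so $M_G$ lies in $\Ss$. By Theorem \ref{existence} we get $\T^+_p\cap\T^-=\broad(M_G)\subseteq\Ss$. The reverse inclusion is part of (\ref{chain}).

(ii)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iv). Condition (ii) implies $\Tc\subseteq\T^-$, so Theorem \ref{existence} applies.

(iv)$\Rightarrow$(ii). By (\ref{unions}) and (\ref{gap}), the subcategory $\Ss$ is $\sigma$-broad and lies between $\Tc$ and $\T^+_p$. Apply Theorem \ref{rigidity}.

(iii)$\Rightarrow$(i). Let $\tau$ be the t-structure associated to $M$. Since $G$ lies in $\broad(M)$, Lemma \ref{silting}(ii) shows that the first axiom of Definition \ref{approximable} holds for all large $A$. Enlarging $A$, we may assume that $M$ lies in $\cell G^{[-A,A]}_A$ (respectively, in $\cell G^{[-A,A]}$). Then so does every $M^{(I)}$, and Lemma \ref{silting}(i) provides the triangles of the second axiom.
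\end{proof}

Condition (iv) makes no reference to the ambient category, which has the following consequence.

\begin{cor}
Let $\T$ and $\T'$ be triangulated categories with coproducts, each having a compact generator.
\begin{enumerate}
\item If $\broad(\Tc)$ and $\broad((\T')^{\mathsf c})$ are triangle equivalent and $\T$ is approximable, then so is $\T'$.
\item If $\Tsb$ and $(\T')^{\mathsf{sb}}$ are triangle equivalent and $\T$ is weakly approximable, then so is $\T'$.
\end{enumerate}
\end{cor}

\subsection{Bounded t-structures on the bounded objects}
In this subsection we assume that $\Tc\subseteq\T^-$, and we fix $a\geq0$ with $G$ in $\V_a$. Put $\A_n\coloneqq\cell G^{(-\infty,n]}$, so that $\A_n\subseteq\V_{n+a}$. By (E2), the pair $(\A_n,\W_{n+1})$ is a t-structure. We write $X^{\leq n}\to X\to X^{>n}$ for its truncations. A t-structure is in Neeman's \textbf{preferred equivalence class} if its aisle lies between $\A_{-n}$ and $\A_n$ for some $n$.

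\begin{lem}\label{aisles}
We have $\T^-\cap\T^-_p=\bigcup_n\A_n$.
\end{lem}
\begin{proof}
Each $\A_n$ lies in $\V_{n+a}$ and is left orthogonal to $\W_{n+1}$, which gives one inclusion. For the other, let $X$ lie in $\T^-\cap\T^-_p$. After a shift we may assume that $X$ lies in $\V_0$. For $n\geq0$, the truncation triangle shows that $X^{>n}$ lies in $\W_{n+1}\cap\V_{n+a}$. Hence $Z\coloneqq\bigoplus_{n\geq0}X^{>n}[n]$ is bounded, and $\Hom(X,Z[-n])=0$ for large $n$. For such $n$ the morphism $X\to X^{>n}$ vanishes, so $X$ lies in $\A_n$.
\end{proof}

\begin{thm}\label{qc}
Assume that $\Tc\subseteq\T^-$ and let $M$ be an adapted silting object. The following are equivalent.
\begin{enumerate}
\item $\Tb\subseteq\T^-_p$.
\item $\T^-=\bigcup_n\A_n$.
\item The t-structure associated to $M$ is in the preferred equivalence class.
\item $\Tb_p\cap\T^-=\T^+_p\cap\T^-$.
\item $\Tb=M^{\perp_\ll}\cap M^{\perp_\gg}$.
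\item $\Tb$ admits a bounded t-structure.
\item $\Tb_p\cap\T^-$ admits a bounded co-t-structure.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). For $X$ in $\T^-$, the object $X^{>0}$ is bounded and so lies in $\T^-_p$. The same holds for $X^{\leq0}$ by Lemma \ref{aisles}. Hence $X$ lies in $\T^-\cap\T^-_p=\bigcup_n\A_n$.

(ii)$\Rightarrow$(iii). We have $\A_M\subseteq\T^-=\bigcup_n\A_n$ and $\A_0\subseteq\T^-=\bigcup_n\A_M[-n]$. Apply Lemma \ref{uniform} to both inclusions.

(iii)$\Rightarrow$(iv). The object $M$ lies in some $\A_n$, hence in $\T^-_p$. So $\T^+_p\cap\T^-=\broad(M)\subseteq\T^-_p$.

(iv)$\Rightarrow$(v). Since $M$ lies in $\Tb_p$, we have $\Tb\subseteq M^{\perp_\ll}\cap M^{\perp_\gg}$. The reverse inclusion holds because $\Tc\subseteq\broad(M)$.

(v)$\Rightarrow$(vi). The t-structure of any silting object $M$ restricts to a bounded t-structure in $M^{\perp_\ll}\cap M^{\perp_\gg}$, with heart $\Hh_M$ \cite[Proposition 3.8]{KPV}.

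(vi)$\Rightarrow$(i). In a category with a bounded t-structure, any two objects $X$ and $Y$ satisfy $\Hom(X,Y[n])=0$ for $n\ll0$.

(iv)$\Leftrightarrow$(vii). One direction is Theorem \ref{existence}(iii). For the other, Lemma \ref{aisles}, Theorem \ref{existence} and Lemma \ref{silting}(ii) give
\[
\Tb_p\cap\T^-=\bigcup_{n\geq1}\big(\A_n\cap{}^\perp\V_{-n}\big).
\]
So this subcategory is $\sigma$-broad, and Theorem \ref{rigidity} applies.
\end{proof}

\begin{defn}
We say that $\T$ is \textbf{quasi-connective} if $\Tc\subseteq\T^-$ and $\Tb\subseteq\T^-_p$.
\end{defn}

A weakly approximable category is quasi-connective, by Theorem \ref{main}, the chain (\ref{chain}) and Theorem \ref{qc}. A category of finite global dimension is quasi-connective by (\ref{gldim}). We can now say exactly how far the statements about $\Tb$ and $\Tb_p$ in \cite[Theorem 3.13]{KPV} extend beyond compact silting objects.

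\begin{cor}\label{structure}
Assume that $\Tc\subseteq\Tb$ and let $M$ be an adapted silting object. The following hold.
\begin{enumerate}
\item $\T$ is quasi-connective if and only if $\Tb$ has a bounded t-structure, if and only if $\Tb_p$ has a bounded co-t-structure. In this case $(\Tb_p,\Tb)=(\thick(\Add(M)),\thick(\Hh_M))$.
\item $\T$ is approximable if and only if it is quasi-connective and $\Tb_p=\broad(\Tc)$.
\item If $\gd\T<\infty$, then $\Tb=\thick(\Add(M))=\thick(\Hh_M)$.
\end{enumerate}
\end{cor}
\begin{proof}
The assumption gives $\Tb_p\subseteq\Tb\subseteq\T^-$. All statements now follow from Theorems \ref{existence}, \ref{main} and \ref{qc}.
\end{proof}

\section{Examples}\label{examples}

We show that the five rows of Table \ref{table} describe five different classes of categories.

\subsection{First examples: schemes, torsion complexes and the sphere}

\begin{exmp}
Let $S$ be a quasi-compact and quasi-separated scheme. Then $\T=\mathsf D_{\mathsf{qc}}(S)$ is weakly approximable and its standard t-structure is in the preferred equivalence class \cite{neeman_bounded}. If $S$ is separated, then $\T$ is approximable \cite{neeman_approx}. By Theorems \ref{main} and \ref{qc}, there is a silting object $M$ in $\mathsf D_{\mathsf{qc}}(S)$ whose aisle lies between two shifts of the standard aisle, and $\Tsb=\thick(\Add(M))$ has a bounded co-t-structure. If $S$ is an elliptic curve, Serre duality gives $\Hom(X,X[1])\neq0$ for every nonzero compact object $X$. So $\T$ is approximable and has no compact silting object.
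\end{exmp}

\begin{exmp}
The localising subcategory of $\mathsf D(\mathbb Z)$ generated by $\mathbb Z/p$ is weakly approximable and not approximable \cite[Section 4]{BV}.
\end{exmp}

\begin{exmp}
Let $k$ be a field and let $\Gamma=k[x]/(x^2)$, with $x$ in degree $2$ and zero differential, be the cohomology algebra of the $2$-sphere. The compact objects of $\mathsf D(\Gamma)$ are bounded, so there is an adapted silting object. On the other hand, the bar resolution gives $\Hom(k,k[n])\neq0$ for all $n\leq0$. Since $k$ is bounded, $\mathsf D(\Gamma)$ is not quasi-connective.
\end{exmp}

\subsection{Example: finite global dimension without weak approximability}
By (\ref{gap}), a strongly bounded object has no nonzero morphism to an object whose cohomology vanishes on a long interval around zero. We construct a sequence of hereditary algebras with compact generators for which the required interval grows, while the bounds relevant to global dimension stay fixed. We then assemble them into one dg algebra.

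Let $k$ be a field and $n\geq1$. Let $B_n$ be the path algebra of a quiver of type $A_{4n+1}$ with alternating orientation. We choose the orientation and label the indecomposable projective modules so that the arrows correspond to morphisms
\[
P_{-n}\longrightarrow Q_{-n}\longleftarrow P_{-n+1}\longrightarrow\ \cdots\ \longleftarrow P_{n-1}\longrightarrow Q_{n-1}\longleftarrow P_n.
\]
For $-n\leq j<n$, let $L_j$ and $L_j'$ be the cones of $P_j\to Q_j$ and $P_{j+1}\to Q_j$. Define the compact objects
\[
F_n\coloneqq\bigoplus_{j=-n}^{n}P_j[-j]\ \oplus\bigoplus_{j=-n}^{n-1}Q_j[-j],\qquad
G_n\coloneqq P_{-n}[n]\ \oplus\ P_n[-n]\ \oplus\bigoplus_{j=-n}^{n-1}(L_j\oplus L_j')[-j]
\]
of $\mathsf D(B_n)$. For objects $E$ and $Y$, we say that $Y$ has \textbf{$E$-amplitude at most $r$} if $\Hom(E,Y[i])=0$ for $|i|>r$. None of the bounds in (i)--(iv) below depends on $n$.

\begin{lem}\label{zigzag}
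Let $X$ and $Y$ be objects of $\mathsf D(B_n)$ and let $r\geq0$. The following hold.
\begin{enumerate}
\item If $Y$ has $F_n$-amplitude at most $r$, then it has $G_n$-amplitude at most $r+2$.
\item If $Y$ has $G_n$-amplitude at most $r$, then it has $F_n$-amplitude at most $r+1$.
\item If $X$ and $Y$ have $G_n$-amplitude at most $r$, then $\Hom(X,Y[i])=0$ for $|i|>2r+4$.
\item $G_n$ is a compact generator, and both $G_n$ and $P_0$ have $G_n$-amplitude at most $5$.
\item There is a module $N_n$ with $\Hom(P_0,N_n)\neq0$ and $\Hom(G_n,N_n[i])=0$ for $i\neq\pm n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By the defining triangles of $L_j$ and $L'_j$, the object $G_n$ is a finite extension of summands of $F_n$, $F_n[1]$ and $F_n[2]$.

(ii) Put $p_j^m\coloneqq\Hom(P_j,Y[m])$ and $q_j^m\coloneqq\Hom(Q_j,Y[m])$. We must show that these spaces vanish when $|m-j|\geq r+2$. By assumption, $\Hom(L_j\oplus L_j',Y[m])=0$ for $|m-j|>r$. The defining triangles therefore give
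\[
p_j^m\cong q_j^m\cong p_{j+1}^m\qquad\text{for }-n\leq j<n\text{ and }|m-j|\geq r+2.
\]
The assumption also gives $p_{-n}^m=0$ for $m>-n+r$ and $p_n^m=0$ for $m<n-r$. If $m\geq j+r+2$, the displayed isomorphisms hold at every index smaller than $j$, and so $p_j^m\cong p_{-n}^m=0$. If $m\leq j-r-2$, they hold at every index from $j$ to $n-1$, and so $p_j^m\cong p_n^m=0$. In both cases $q_j^m\cong p_j^m$ vanishes too.

(iii) For a vertex $v$, let $X_v$ and $Y_v$ be the complexes of vector spaces of $X$ and $Y$ at $v$. If $v$ corresponds to $P_j$ or $Q_j$, then by (ii) their cohomology lies in degrees $[j-r-1,j+r+1]$. The standard resolution of a path algebra gives a triangle
\[
\RHom(X,Y)\longrightarrow\bigoplus_v\RHom_k(X_v,Y_v)\longrightarrow\bigoplus_{v\to w}\RHom_k(X_v,Y_w)\longrightarrow\RHom(X,Y)[1].
\]
The second term has cohomology in degrees of absolute value at most $2r+2$. The indices of adjacent vertices differ by at most one, so for the third term the bound is $2r+3$. The claim follows.

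(iv) If $\Hom(G_n,Y[i])=0$ for all $i$, then (ii) applies to every shift of $Y$, and so $Y=0$. The quiver has no path of length two, so $F_n$ has $F_n$-amplitude at most $1$. Hence $G_n$ and the summand $P_0$ of $F_n$ have $F_n$-amplitude at most $3$. Now use (i).

(v) Let $N_n$ be the representation with $k$ at every vertex and the identity on every arrow. Then $\RHom(L_j\oplus L_j',N_n)=0$ for all $j$, so only the summands $P_{-n}[n]$ and $P_n[-n]$ of $G_n$ contribute.
\end{proof}

Let $\Gamma_n$ be the dg endomorphism algebra of a bounded complex of finitely generated projective modules representing $G_n$. By \cite{keller}, the functor $\RHom(G_n,-)$ is an equivalence $\mathsf D(B_n)\to\mathsf D(\Gamma_n)$. We use it to identify the two categories. Objects of $G_n$-amplitude at most $r$ then become the dg modules with cohomology in degrees $[-r,r]$. Let
\[
\Gamma\coloneqq k\cdot1\ \oplus\ \bigoplus_{n\geq1}\Gamma_n
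\]
be the dg algebra obtained by adjoining a unit to the direct sum of the $\Gamma_n$.

\begin{thm}\label{counterexample}
The category $\T=\mathsf D(\Gamma)$ has finite global dimension and is not weakly approximable.
\end{thm}
\begin{proof}
We take $G=\Gamma$, so that $H^i$ is the usual cohomology. By Lemma \ref{zigzag}(iv), the cohomology of $\Gamma$ lies in degrees $[-5,5]$, and hence $\Tc\subseteq\Tb$. The unit $e_n$ of $\Gamma_n$ is a central idempotent cocycle of $\Gamma$, so $\mathsf D(\Gamma_n)$ is a direct factor of $\T$.

Let $X$ and $Y$ have cohomology in degrees $[-r,r]$. Consider the exact sequence of dg modules
\[
0\longrightarrow\bigoplus_nXe_n\longrightarrow X\longrightarrow\overline X\longrightarrow0.
\]
By Lemma \ref{zigzag}(iii), the space $\Hom(\bigoplus_nXe_n,Y[i])=\prod_n\Hom(Xe_n,Ye_n[i])$ vanishes for $|i|>2r+4$. The algebra $\Gamma$ acts on $\overline X$ through its quotient $k$, and $\overline X$ has bounded cohomology. So $\overline X$ lies in $\broad(k)$. The triangle $\bigoplus_ne_n\Gamma\to\Gamma\to k$ has its first two terms in $\Add(\Gamma)$, and therefore $\broad(k)\subseteq\broad(\Gamma)\subseteq\Tb_p$. We conclude that $\Hom(X,Y[i])=0$ for $|i|\gg0$. Thus $\Tb\subseteq\Tb_p$, and $\gd\T<\infty$ by (\ref{gldim}).

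Let $Z_n$ be the object of $\mathsf D(\Gamma_n)$ corresponding to $P_0$, and put $Z\coloneqq\bigoplus_nZ_n$. By Lemma \ref{zigzag}(iv), the object $Z$ lies in $\Tb=\Tb_p$, and hence in $\T^+_p\cap\T^-$. Suppose that $\T$ is weakly approximable. By Theorem \ref{main}, $Z$ lies in $\cell\Gamma^{[-A,A]}$ for some $A$. Take $n>A$. The cohomology of $N_n$, viewed in $\T$, lies in degrees $\pm n$. So (\ref{gap}) gives $\Hom(Z,N_n)=0$, contradicting Lemma \ref{zigzag}(v).
\end{proof}

\begin{rem}
The cohomology of $\Gamma$ is bounded but infinite-dimensional. We do not know whether there is such an example with finite-dimensional total cohomology.
\end{rem}

\section{Application to Recollements}\label{recollements}

Let $\X$, $\T$ and $\Y$ be triangulated categories with coproducts, each having a compact generator, and suppose that they form a recollement \cite{BBD}. Thus we have functors $\mathsf i\colon\X\to\T$ and $\mathsf e\colon\T\to\Y$ in adjoint triples $(\mathsf q,\mathsf i,\mathsf p)$ and $(\mathsf l,\mathsf e,\mathsf r)$. The functors $\mathsf i$, $\mathsf l$ and $\mathsf r$ are fully faithful, and for $X$ in $\T$ there are triangles
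\begin{equation}\label{triangles}
\mathsf{le}(X)\to X\to\mathsf{iq}(X)\to\mathsf{le}(X)[1],\qquad\mathsf{ip}(X)\to X\to\mathsf{re}(X)\to\mathsf{ip}(X)[1].
\end{equation}
The functors $\mathsf l$ and $\mathsf q$ preserve compact objects, and $\mathsf q(G)$ is a compact generator of $\X$. By adjunction, $\mathsf e$ preserves the properties of being bounded above and bounded, while $\mathsf i$ preserves and reflects them. The gluing of weak approximability is studied in \cite{BNP,lank}. Here we treat the larger class of quasi-connective categories.

\subsection{A toolbox}

\begin{lem}\label{functor}
Let $\Ss$ be a quasi-connective category with compact generator $G'$, and assume that $\Tc\subseteq\T^-$. Let $\mathsf F\colon\Ss\to\T$ be a triangle functor preserving coproducts. If $\mathsf F(G')$ lies in $\T^-\cap\T^-_p$, then $\mathsf F(\Ss^-)\subseteq\T^-\cap\T^-_p$.
\end{lem}
\begin{proof}
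By Lemma \ref{aisles}, the object $\mathsf F(G')$ lies in some $\A_m$. So $\mathsf F$ sends $\cell{G'}^{(-\infty,n]}$ into $\A_{m+n}$. The subcategories $\cell{G'}^{(-\infty,n]}$ exhaust $\Ss^-$ by Theorem \ref{qc}.
\end{proof}

\begin{lem}\label{injective}
If $\gd\T<\infty$, then $\Hom(X,Y[n])=0$ for $X$ in $\T^+$, $Y$ in $\Tb$ and $n\gg0$.
\end{lem}
\begin{proof}
The heart $\Hh\coloneqq\A_0\cap\W_0$ is closed under coproducts and contained in $\Tb=\Tb_p$. By Lemma \ref{uniform} there is $N$ with $\Hom(\Hh,Y[n])=0$ for $n\geq N$. We may assume that $X$ lies in $\W_0$. Each $X^{\leq m}$ is then a finite extension of objects in $\Hh[-j]$ with $j\geq0$, so $\Hom(X^{\leq m},Y[n])=0$ for $n\geq N$. The map $H^i(X^{\leq m})\to H^i(X)$ is bijective for $m\geq i$. Hence $X$ is the homotopy colimit of the $X^{\leq m}$, and $\Hom(X,Y[n])=0$ for $n>N$.
\end{proof}

\subsection{Homological properties and recollements}

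\begin{prop}\label{gluing}
Assume that $\Y$ is quasi-connective and that $\Tc\subseteq\T^-$. Then $\T$ is quasi-connective if and only if $\X$ is quasi-connective.
\end{prop}
\begin{proof}
Let $X$ be in $\T^-$. By Lemma \ref{functor} applied to $\mathsf l$, the object $\mathsf{le}(X)$ lies in $\T^-\cap\T^-_p$. The first triangle in (\ref{triangles}) shows that $\mathsf{iq}(X)$ lies in $\T^-$, so $\mathsf q(X)$ lies in $\X^-$. Taking $X=G$, we see that $\X^{\mathsf c}\subseteq\X^-$ and that $\mathsf{iq}(G)$ lies in $\T^-\cap\T^-_p$.

If $\X$ is quasi-connective, Lemma \ref{functor} now applies to $\mathsf i$. Hence $\mathsf{iq}(X)$, and with it $X$, lies in $\T^-_p$. Conversely, if $\T$ is quasi-connective, then $\X^{\mathsf b}\subseteq\X^-_p$, because $\mathsf i$ is fully faithful and preserves bounded objects.
\end{proof}

The implication (i)$\Rightarrow$(ii) in our last result is essentially \cite[Proposition 6.10(ii)]{KPV}. For weakly approximable categories, global dimension in recollements is studied in \cite[Section 5]{CCZ}. By Theorem \ref{counterexample}, that setting does not include all categories of finite global dimension.

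\begin{thm}
Assume that the compact objects of $\X$, $\T$ and $\Y$ are bounded. The following are equivalent.
\begin{enumerate}
\item $\gd\X<\infty$ and $\gd\Y<\infty$.
\item $\gd\T<\infty$ and $\Y^{\mathsf b}$ admits a bounded t-structure.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). The t-structure exists by Corollary \ref{structure}. Since $\mathsf e$ preserves bounded objects, its left adjoint $\mathsf l$ preserves bounded projective objects. So for $X$ in $\Tb$, the object $\mathsf{le}(X)$ lies in $\Tb_p\subseteq\Tb$, and consequently $\mathsf q(X)$ lies in $\X^{\mathsf b}=\X^{\mathsf b}_p$. Taking $X=G$, we find that $\mathsf{iq}(G)$ lies in $\Tb_p$. By adjunction, $\mathsf p$ preserves bounded objects, and so $\mathsf i$ preserves bounded projective objects. The first triangle in (\ref{triangles}) now gives $\Tb\subseteq\Tb_p$, and (\ref{gldim}) applies.

(ii)$\Rightarrow$(i). As $\mathsf i$ is fully faithful and preserves bounded objects, we have $\X^{\mathsf b}\subseteq\X^{\mathsf b}_p$. So $\gd\X<\infty$ by (\ref{gldim}). The same argument applies to $\Y$ once we know that $\mathsf l$ preserves bounded objects.

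Let $Y$ be in $\Y^{\mathsf b}$. The category $\Y$ is quasi-connective by Theorem \ref{qc}, so $\mathsf l(Y)$ lies in $\T^-$ by Lemma \ref{functor}. To bound it from below we use the isomorphisms
\[
\Hom_{\mathbb Z}(H^{-n}(\mathsf l(Y)),\mathbb Q/\mathbb Z)\cong\Hom(Y,\mathsf e(G^*)[n])\cong\Hom(\mathsf r(Y),\mathsf{re}(G^*)[n]).
\]
By Lemma \ref{injective}, it suffices to show that $\mathsf r(Y)$ lies in $\T^+$ and that $\mathsf{re}(G^*)$ lies in $\Tb$.

The first statement holds because $H^n(\mathsf r(Y))\cong\Hom(\mathsf e(G),Y[n])$ and $\mathsf e(G)$ lies in $\Y^{\mathsf b}\subseteq\Y^-_p$. For the second, we have
\[
H^n(\mathsf{ip}(G^*))\cong\Hom(\mathsf{iq}(G),G^*[n])\cong\Hom_{\mathbb Z}(H^{-n}(\mathsf{iq}(G)),\mathbb Q/\mathbb Z).
\]
This vanishes for $|n|\gg0$, since the compact object $\mathsf q(G)$ is bounded. As $G^*$ is bounded too, the second triangle in (\ref{triangles}) shows that $\mathsf{re}(G^*)$ is bounded.
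\end{proof}

\end{document}
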